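\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Cinf}{\mathcal{C}_\infty}
\newcommand{\conn}{\longleftrightarrow}

\begin{document}
\title{Sharp asymptotics for graph distances in scale-free percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In scale-free percolation, the vertices of $\Z^d$ carry i.i.d.\ weights $W_x$, and $x$ and $y$ are joined with probability $1-\exp\{-\lambda W_xW_y/|x-y|^\alpha\}$. We study the graph distance between remote vertices of the infinite component when $\alpha\in(d,2d)$.

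We prove that, whenever the degrees have finite variance and $\lambda$ is supercritical, the distance from $0$ to $x$ is $(1+o(1))\phi(|x|)(\log|x|)^\Delta$ in probability. Here $\Delta=1/\log_2(2d/\alpha)$, and $\phi$ is positive, continuous and periodic in $\log\log|x|$. For degree tails with exponent $\gamma$, this covers all $\gamma>2$. Even the power of the logarithm was unknown for $2<\gamma<1+\alpha/d$.

The range of $\gamma$ cannot be enlarged: for a pure power law with $\gamma=2$, we show that the power of the logarithm is strictly smaller than $\Delta$ for every supercritical $\lambda$.
\end{abstract}

\section{Introduction}

Two features can make graph distances in a spatial network much smaller than Euclidean distances: long edges, and vertices of very high degree. Scale-free percolation, introduced by Deijfen, van der Hofstad and Hooghiemstra \cite{DHH}, has both. In this paper we show that the long edges alone determine the order of the distances as soon as the degrees have finite variance, and we obtain the asymptotics to leading order.

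Let $d\ge1$ and let $(W_x)_{x\in\Z^d}$ be independent copies of a non-negative random variable $W$. Given these weights, each pair $x\ne y$ forms an \emph{occupied} edge, independently of other pairs, with probability
\begin{equation}\label{pxy}
p_{xy}=1-\e^{-\lambda W_xW_y/|x-y|^\alpha}.
\end{equation}
We write $G_\lambda$ for the resulting graph, $D(x,y)$ for its graph distance, and $x\conn y$ when $D(x,y)<\infty$. Let $\theta(\lambda)$ be the probability that the component of $0$ is infinite, and let $\lambda_c=\inf\{\lambda\colon\theta(\lambda)>0\}$. Unless stated otherwise, $\alpha\in(d,2d)$, and
$$
a=\alpha/d,\qquad \beta=2/a,\qquad \Delta=1/\log_2\beta,
$$
so that $a,\beta\in(1,2)$, $\Delta>1$ and $\beta^\Delta=2$.

\paragraph{Weights and degrees.}
We assume throughout that $0<\E[W^{d/\alpha}]<\infty$. Given $W_0=w$, the degree of $0$ is then a sum of independent indicators whose mean is of order $w^{d/\alpha}$ for large $w$; see \cite[Section 2]{DHH}. Hence the degrees have finite variance if and only if
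\begin{equation}\label{finvar}
\E[W^{2d/\alpha}]<\infty.
\end{equation}
When $\prob(W>w)$ varies regularly with index $-\gamma d/\alpha$, the degree tail has exponent $\gamma$, and \eqref{finvar} holds for $\gamma>2$. For $\gamma\in(1,2)$, distances are of order $\log\log|x|$ \cite{DHH,HK}.

\paragraph{Long-range percolation.}
For constant weights, Biskup \cite{B04} showed that $D(0,x)=(\log|x|)^{\Delta+o(1)}$ on the infinite component. Finer results are known when all nearest-neighbor edges are added. Biskup and Lin \cite{BL} then removed the $o(1)$ up to constant factors, and found the asymptotics $\phi(|x|)(\log|x|)^\Delta$ in a continuum model. Biskup and Krieger \cite{BKr} proved such asymptotics on the lattice, for most $x$ in a large ball and all but countably many $\lambda$. In \cite[Section 2.2]{BKr} they ask for two extensions: to the supercritical phase without the added edges, and to scale-free percolation.

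\paragraph{Scale-free percolation.}
For $\gamma>2$, a lower bound of order $\log|x|$ is proved in \cite{DHH}, where it is asked whether distances are polylogarithmic, as for constant weights. Deprez, Hazra and W\"uthrich \cite{DHW} obtained the upper bound $(\log|x|)^{\Delta+o(1)}$ for Pareto weights. Hao and Heydenreich \cite{HH} matched the exponent when $\gamma>2a$. The best lower bound that we know of is due to Lakis, Lengler, Petrova and Schiller \cite{LLPS}. It is of order $(\log|x|)^\Delta$ when $\gamma>1+a$. For $2<\gamma<1+a$ its exponent is $1/\log_2(2/(\gamma-1))-o(1)$, which is smaller than $\Delta$ and tends to $1$ as $\gamma\downarrow2$.

\paragraph{Organization and results.}
Section \ref{sec-tools} contains two inequalities for disjoint paths. In Section \ref{sec-lower}, we show that \eqref{finvar} implies a lower bound of order $(\log|x|)^\Delta$. Section \ref{sec-sharp} contains the main result, Theorem \ref{thm-main}: under \eqref{finvar}, for every $\lambda>\lambda_c$ and conditionally on $0\conn x$,
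$$
\frac{D(0,x)}{\phi(|x|)(\log|x|)^\Delta}\longrightarrow1\qquad\text{in probability as }|x|\to\infty,
$$
where $\phi$ is positive and continuous, and $\phi(r^\beta)=\phi(r)$. No regularity of the weight distribution is needed. This closes the gap left in \cite{LLPS} and provides, for the edge probabilities \eqref{pxy}, both extensions asked for in \cite{BKr}, with no exceptional values of $\lambda$ or $x$. To our knowledge it is new also for constant weights.

In Section \ref{sec-boundary}, we prove that the exponent drops below $\Delta$ when $\prob(W>w)\ge cw^{-2d/\alpha}$ for large $w$. For Pareto weights, the exponent therefore equals $\Delta$ if and only if $\gamma>2$. Section \ref{sec-further} lists what remains open.

\section{Disjoint paths and long edges}\label{sec-tools}

All paths are self-avoiding. We write $B_k(x)=\{y\colon D(x,y)\le k\}$, $\Lambda(x,r)=\{y\in\Z^d\colon|y-x|\le r\}$ and $\Lambda(r)=\Lambda(0,r)$. The positive constants $c,C$ may change from line to line.

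We take i.i.d.\ uniform variables $U_{xy}$ and let the edge $(x,y)$ be occupied when $U_{xy}<p_{xy}$. The graph is then increasing in the independent variables $W_x$ and $-U_{xy}$, so Harris' inequality applies. As noted in \cite[Section 3]{DHH}, it follows from \cite{GKN} that there is almost surely at most one infinite component, which we denote by $\Cinf$. Thus
\begin{equation}\label{theta2}
\prob(0\conn x)\ge\prob(0,x\in\Cinf)\ge\theta(\lambda)^2.
\end{equation}
Since $\prob(0\conn x,\ 0\notin\Cinf)\to0$ as $|x|\to\infty$, for $\lambda>\lambda_c$ it makes no difference whether we condition on $0\conn x$ or on $0,x\in\Cinf$.

We use the inequality of van den Berg and Kesten \cite{vdBK} in the following form, and include the standard proof.

\begin{Lemma}[Decoupling]\label{lem-BK}
Let $\omega=(\omega_e)$ be a countable family of independent real random variables, with independent copies $\omega^1,\dots,\omega^n$. For each $i$ in a countable set, let $A_i^1,\dots,A_i^n$ be increasing events that depend on disjoint finite sets of coordinates. Then
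$$
\prob(\exists i\ \forall l\colon\omega\in A_i^l)\le\prob(\exists i\ \forall l\colon\omega^l\in A_i^l).
$$
\end{Lemma}

\begin{proof}
We may assume that there are finitely many $i$. For one coordinate $e$ at a time, replace $\omega_e$ by $\omega^l_e$ in each $A_i^l$. Condition on all other variables. Before the replacement, the $i$th intersection has the form $\{\omega_e\in I_i\}$, where $I_i$ is an upper half-line, possibly empty or all of $\mathbb R$. The union is the event that $\omega_e$ lies in the largest $I_i$. For that $i$, at most one $A_i^l$ depends on $e$. So after the replacement the union contains an event $\{\omega_e^l\in I_i\}$ of the same probability.
\end{proof}

\begin{Lemma}[Paths through a long edge]\label{lem-edge}
Let $x\neq y$, $i,j\ge0$, $\ell>0$, $T\in(0,\infty]$ and $\mathcal X,\mathcal Y\subset\Z^d$. Consider the event that some path from $x$ to $y$ consists of at most $i$ occupied edges, then an edge $(u,v)\in\mathcal X\times\mathcal Y$ with $|u-v|\ge\ell$, and then at most $j$ occupied edges, where $(u,v)$ would be occupied even if $W_u$ were lowered to $W_u\wedge T$. Its probability is at most
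$$
\E\big[1\wedge\lambda\ell^{-\alpha}MM'\big],
$$
where $M$ and $M'$ are independent and distributed as $\sum_{u\in B_i(x)\cap\mathcal X}(W_u\wedge T)$ and $\sum_{v\in B_j(y)\cap\mathcal Y}W_v$. The same holds when $W_x$ and $W_y$ are prescribed, with only $W_x$ prescribed in $M$ and only $W_y$ in $M'$.
\end{Lemma}

\begin{proof}
The event is a union, over paths and positive rationals $s\le T$ and $t$, of intersections of three events: the first part is occupied and $W_u\ge s$; the last part is occupied and $W_v\ge t$; and $U_{uv}$ is less than the edge probability for weights $s,t$. Apply Lemma \ref{lem-BK}, condition on the first two copies, and take a union bound over $(u,v)$ in the third. The last claim holds because the first part avoids $y$ and the last part avoids $x$.
\end{proof}

The proof also applies to the edge probabilities $1\wedge\lambda W_xW_y|x-y|^{-\alpha}$. Unless they are specified, $T=\infty$ and $\mathcal X=\mathcal Y=\Z^d$.

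\section{Distances -- the lower bound}\label{sec-lower}

In this section we write $\vt=1/\Delta\in(0,1)$, so that $a2^\vt=2$.

\begin{Theorem}[Polylogarithmic lower bound for finite-variance degrees]\label{thm-lower}
Assume \eqref{finvar}. For every $\lambda>0$ there is a constant $C$ such that, for all $k\ge1$ and $x\ne0$,
$$
\prob(D(0,x)\le k)\le|x|^{-d}\e^{Ck^\vt}\qquad\text{and}\qquad\E|B_k(0)|\le\e^{Ck^\vt}.
$$
In particular, $\prob(D(0,x)\ge c(\log|x|)^\Delta)\to1$ as $|x|\to\infty$, for some $c>0$.
\end{Theorem}

Like Trapman \cite{Tr}, Biskup \cite{B11} and Lakis et al.\ \cite{LLPS}, we use induction on $k$ and cut a path at its longest edge. The induction in \cite{LLPS} involves the expected total weight of a ball, which is infinite for Pareto weights with $\gamma\le1+a$. We work with the moment of order $1/a$ instead.

Let $w_x=1\vee\lceil(\sqrt\lambda W_x)^{1/a}\rceil$. Denote its law by $\mu$, and put $\sigma^2=\E[w_0^2]$, which is finite by \eqref{finvar}. It suffices to prove the theorem for the larger edge probabilities
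\begin{equation}\label{dom}
1\wedge\big(w_xw_y/|x-y|^d\big)^a.
\end{equation}
For the rest of the section we use \eqref{dom}, and ``weight'' refers to $w_x$. For positive integers $s,t$, a superscript $s$ or $s,t$ means that we prescribe $w_0=s$, and also $w_y=t$ in the second case. For $T\ge1$, define
\begin{align*}
V_k(s,t)&=\sum_{y\ne0}\prob^{s,t}(D(0,y)\le k),&
\Phi_k(s)&=\E^s\Big[\Big(\sum_{u\in B_k(0)}w_u^a\Big)^{1/a}\Big],\\
Y_k^T(s)&=\Big(\sum_t\mu(t)(t\wedge T)^aV_k(s,t)\Big)^{1/a},&
\Psi_k^T(s)&=\sum_{t>T}\mu(t)\,t\,V_k(s,t).
\end{align*}
Subadditivity of $z\mapsto z^{1/a}$ and Jensen's inequality give
\begin{equation}\label{split}
\Phi_k(s)\le s+Y_k^T(s)+\Psi_k^T(s).
\end{equation}
Since $a>1$,
\begin{equation}\label{vol}
\sum_{y\ne0}1\wedge(Z/|y|^d)^a\le CZ\qquad\text{for all }Z\ge0.
\end{equation}
A path of at most $k$ edges from $0$ to $y$ has an edge of length at least $|y|/k$. Applying Lemma \ref{lem-edge} for each position of this edge, and then \eqref{vol} inside the expectation, we obtain
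\begin{equation}\label{VPhi}
V_k(s,t)\le Ck^d\sum_{i=0}^{k-1}\Phi_i(s)\Phi_{k-1-i}(t).
\end{equation}

\subsection{Short paths between heavy vertices}

Under \eqref{finvar} alone, $\sum_{t>T}\mu(t)t^2$ may decay too slowly to compensate for the powers of $k$ in \eqref{VPhi}. The next lemma avoids these powers for very heavy vertices. Its proof cuts paths at their heaviest interior vertex, which is related to the skeleton decomposition of Gracar, L\"uchtrath and M\"orters \cite{GLM}.

\begin{Lemma}[Balls around heavy vertices]\label{lem-heavy}
There is a constant $C_1=C_1(d,a,\mu)$ with the following property. Let $H\ge1$ and $J\ge0$, and assume that $V_j(s,t)\le\e^{Hj^\vt}st$ for all $s,t$ and $1\le j\le J$. Then
$$
\Psi_J^T(s)\le s\quad\text{and}\quad\Phi_J(s)\le3s\qquad\text{whenever }s,T\ge\e^{C_1HJ^\vt}.
$$
\end{Lemma}

\begin{proof}
The case $J=0$ is trivial. Put $K_j=\e^{Hj^\vt}$ and $\widehat K_j=3\sigma^4j^\alpha K_j^2$. A \emph{$(j,m)$-path} is an occupied path of at most $j$ edges whose interior vertices have weight at most $m$. For an integer $m\ge1$, let $\Gamma_j(m)$ be the least $\Gamma\ge1$ such that, for all $x\ne y$ with prescribed weights $s,t\ge m$,
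$$
\prob(\text{there is a $(j,m)$-path from $x$ to $y$})\le\Gamma\,(st)^a|x-y|^{-\alpha}.
$$
We first derive a recursion for $\Gamma_j(m)$. Fix $1\le b\le m$.

Consider $(j,b)$-paths with at least two edges. Give weight zero to all vertices other than $x,y$ whose weight exceeds $b$. In this model, with only $w_x=s$ prescribed, the expected sum of $w_u^a$ over $B_j(x)\setminus\{x\}$ is at most
$$
\sum_{u\le b}\mu(u)u^aV_j(s,u)\le\sigma^2K_jsb^{a-1}\le\zeta s^a,\qquad\text{where }\zeta=\sigma^2K_j(b/m)^{a-1}.
$$
The same holds at $y$. The longest edge of the path is not $(x,y)$, so we apply Lemma \ref{lem-edge} once with $\mathcal X=\Z^d\setminus\{x\}$, and once with $\mathcal X=\{x\}$ and $\mathcal Y=\Z^d\setminus\{y\}$. These paths therefore contribute at most $j^\alpha(2\zeta+\zeta^2)\le\widehat K_j(b/m)^{a-1}$ to $\Gamma_j(m)$. Taking $b=m$ shows that $\Gamma_j(m)<\infty$.

Next consider paths whose largest interior weight equals $u\in(b,m]$ and is attained at $z$. Such a path splits at $z$ into a $(j',u)$-path and a $(j,u)$-path, in one of the two orders, where $j'=\lfloor j/2\rfloor$. Given $w_z=u$, Lemma \ref{lem-BK} bounds the probability by a product. One of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$. We bound the corresponding factor pointwise, and sum the other one over $z$ using \eqref{vol} and $\Gamma^{1/a}\le\Gamma$. The result is at most
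$$
C\,\Gamma_{j'}(u)\Gamma_j(u)\,\frac{(su)^atu+(tu)^asu}{|x-y|^\alpha}
\le C_2\,\Gamma_{j'}(u)\Gamma_j(u)\,u^2(u/m)^{a-1}\frac{(st)^a}{|x-y|^\alpha}.
$$
Including the direct edge, we find for $2\le j\le J$ that
\begin{equation}\label{Gamma}
\Gamma_j(m)\le1+\widehat K_j(b/m)^{a-1}+C_2\sum_{b<u\le m}\mu(u)u^2(u/m)^{a-1}\Gamma_{j'}(u)\Gamma_j(u).
\end{equation}

Let $C_3$ be three times the constant in \eqref{vol}. Choose $b_1\ge1$ with $(3C_2\vee C_3)\sum_{u>b_1}\mu(u)u^2\le1/2$, and set $b_j=b_{j'}(2\widehat K_j)^{1/(a-1)}$ for $j\ge2$. We claim that $\Gamma_j(m)\le3$ for $m\ge b_j$. This holds for $j=1$. Assume it for $j'$, take $b=b_{j'}$, fix an integer $m'\ge b$, and let
$$
S=\max_{b\le m\le m'}(\Gamma_j(m)-2)_+(m/b)^{a-1}<\infty.
$$
By \eqref{Gamma}, $\Gamma_j(m)\le2+(\widehat K_j+S/2)(b/m)^{a-1}$ for $b\le m\le m'$. Hence $S\le2\widehat K_j$, and the claim follows since $m'$ is arbitrary. The index is halved at each step, so $\log b_J\le CHJ^\vt$.

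Now let $m=\lceil b_J\rceil$ and $s,T\ge m$. Cut a path of at most $J$ edges, from $0$ to a vertex of weight above $m$, at all interior vertices of weight above $m$. The pieces are $(J,m)$-paths. By the claim and \eqref{vol}, the probability of a piece with end weights $t,t'$, summed over the position of one end, is at most $C_3tt'$. Lemma \ref{lem-BK} gives
$$
\Psi_J^T(s)\le\Psi_J^m(s)\le s\sum_{n\ge1}\Big(C_3\sum_{t>m}\mu(t)t^2\Big)^n\le s.
$$
Finally, $Y_J^m(s)^a\le\sigma^2K_Jsm^{a-1}\le s^a$ when $s\ge\e^{C_1HJ^\vt}$ and $C_1$ is large. Then \eqref{split} yields $\Phi_J(s)\le3s$.
\end{proof}

\subsection{The induction}

Define $C_0$ by $(2-a)C_0=(1+a)(d+1)$, and let
$$
f(u)=u^\vt-C_0\log u.
$$
As in \cite{B11}, the logarithmic term will absorb powers of $k$. Fix $u_0\ge1$ such that $f$ is positive, increasing and concave on $[u_0,\infty)$. Put $s_0=\e^{f(u_0)}$ and define $h(s)\ge u_0$ by $\e^{f(h(s))}=s\vee s_0$. The next result says that starting from weight $s$ is worth no more than a head start proportional to $h(s)$.

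\begin{Proposition}[Growth of the fractional moment]\label{prop-Phi}
There is a constant $A$ such that $\Phi_k(s)\le3\e^{f(h(s)+Ak)}$ for all $s\ge1$ and $k\ge0$.
\end{Proposition}

\begin{proof}
Fix $\kappa\in(0,1/2]$ with $12C_1\kappa^\vt\le1$. By strict concavity, $(1-z)^\vt+(1+z)^\vt<2$ on $[\kappa,1]$. We can thus fix $\delta\in(0,1/2]$ and $c_0>0$ such that
\begin{equation}\label{strict}
(1-z)^\vt+(1-\delta+z)^\vt-(1-\delta)^\vt\le1-c_0,\qquad z\in[\kappa,1].
\end{equation}
The constant $A\ge1$ is taken large at the end, and no other constant depends on it.

We use induction on $k$, starting from $\Phi_0(s)=s$. Assume the bound for all indices below $k$. Since $f(u+v)\le f(u)+v^\vt$, for these indices we have
\begin{equation}\label{crude}
\Phi_i(s)\le3s_0\,s\,\e^{(Ai)^\vt}.
\end{equation}
By \eqref{VPhi}, for large $A$ the hypothesis of Lemma \ref{lem-heavy} holds for all $J\le k$, with $H=3A^\vt$.

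Fix $s$ and put $U=h(s)+Ak\ge A\vee k$. For large $A$ we have $U/2>u_0$ and $f(U/2)\ge U^\vt/4$. By the choice of $\kappa$, Lemma \ref{lem-heavy} then gives
\begin{equation}\label{useheavy}
\Psi_J^T(t)\le t,\quad\Phi_J(t)\le3t\qquad\text{if }J\le k\wedge(\kappa U/A)\text{ and }t,T\ge\e^{f(U/2)}.
\end{equation}
If $Ak\le\kappa U$, then $h(s)\ge U/2$. Hence $s\ge\e^{f(U/2)}$ and $\Phi_k(s)\le3s$, which suffices. We assume from now on that $Ak>\kappa U$, and set
$$
J=\lfloor\kappa U/A\rfloor<k,\qquad\tau_*=(1-\delta)U,\qquad T=\e^{f(\tau_*)}.
$$
By concavity of $f$,
\begin{equation}\label{conc}
\e^{f(h(t)+v)}\le(t/T)\,\e^{f(\tau_*+v)}\qquad\text{for }t>T,\ v\ge0.
\end{equation}
We bound the last two terms in \eqref{split} separately.

\medskip\noindent\emph{The term $Y_k^T(s)$.}
For a weight $t$, write $\tau=h(t)\wedge\tau_*$. Then
$$
(t\wedge T)^a\e^{f(h(t)+v)}\le s_0t^2\,\e^{f(\tau+v)-(2-a)f(\tau)}.
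$$
For $t\le T$ this follows from $\e^{f(\tau)}\le s_0t$, and for $t>T$ from \eqref{conc}. We insert the induction hypothesis into \eqref{VPhi}, put $v=A(k-i)$, and use $f(U-v)+f(\tau+v)\le2f((U+\tau)/2)$. This gives
$$
Y_k^T(s)^a\le CU^{d+1}\max_{u_0\le\tau\le\tau_*}\exp\Big\{2f\Big(\frac{U+\tau}2\Big)-(2-a)f(\tau)\Big\}.
$$
The function $\psi(z)=a(1+z^\Delta)^{\vt}-(2-a)z-a$ is strictly convex and vanishes at $0$ and $1$. Hence $\psi(z)\le-cz$ on $[0,(1-\delta)^\vt]$. Since $2^{1-\vt}=a$,
\begin{align*}
2f\Big(\frac{U+\tau}2\Big)-(2-a)f(\tau)-af(U)
&\le U^\vt\psi\big((\tau/U)^\vt\big)-(2-a)C_0\log(U/\tau)+C\\
&\le-c\tau^\vt+(2-a)C_0\log\tau-(2-a)C_0\log U+C\\
&\le-(2-a)C_0\log U+C.
\end{align*}
By the choice of $C_0$, we conclude that
\begin{equation}\label{light}
Y_k^T(s)\le CU^{-d-1}\e^{f(U)}.
\end{equation}

\noindent\emph{The term $\Psi_k^T(s)$.}
Call a vertex heavy if its weight exceeds $T$. Let $0=x_0,\dots,x_n$ be an occupied path to a heavy vertex, with $n\le k$. Let $z=x_l$ be its first heavy vertex with $l\ge k-J$; if $n<k-J$, let $l=n$. At most $J$ edges follow $z$. Let $(x_i,x_{i+1})$ be a longest edge before $z$, so that its length is at least $|z|/k$. There are two cases:
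\begin{itemize}
\item[(i)] $i<k-J$;
\item[(ii)] $i\ge k-J$, in which case $x_i\ne0$, $w_{x_i}\le T$, and at most $J$ edges lie between $x_{i+1}$ and $z$.
\end{itemize}
In case (ii), the edge stays occupied when $w_{x_i}$ is replaced by $w_{x_i}\wedge T$. In both cases, the part of the path up to $z$ thus realizes an increasing event as in Lemma \ref{lem-edge}. Given $w_z=t>T$, the total probability of these events, summed over $z$, is at most
$$
V^*(t)=Ck^d\Big(\sum_{i<k-J}\Phi_i(s)\Phi_{k-1-i}(t)+Y_k^T(s)\Phi_J(t)\Big),
$$
by Lemma \ref{lem-edge}, \eqref{vol} and Jensen's inequality. Separating the remainder of the path by Lemma \ref{lem-BK}, and using \eqref{useheavy}, we get
$$
\Psi_k^T(s)\le\sum_{t>T}\mu(t)V^*(t)\big(t+\Psi_J^T(t)\big)\le2\sum_{t>T}\mu(t)\,t\,V^*(t).
$$
For $i<k-J$ we have $v=A(k-i)\in[\kappa U,U]$. The induction hypothesis, \eqref{conc} and \eqref{strict} give
$$
\Phi_i(s)\Phi_{k-1-i}(t)\le9t\,\e^{f(U-v)+f(\tau_*+v)-f(\tau_*)}\le9t\,U^{2C_0}\e^{f(U)-c_0U^\vt}.
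$$
Together with \eqref{light}, $\Phi_J(t)\le3t$ and $k\le U$, this shows that $V^*(t)\le Ct\,U^{-1}\e^{f(U)}$. Therefore $\Psi_k^T(s)\le CU^{-1}\e^{f(U)}$.

Since $s\le\e^{f(U)}$ and $U\ge A$, \eqref{split} now yields $\Phi_k(s)\le(1+C/A)\e^{f(U)}$. This advances the induction when $A$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
By Proposition \ref{prop-Phi}, \eqref{crude} holds for all $i$. The bound on $\E|B_k(0)|$ follows from \eqref{VPhi}. Further, Lemma \ref{lem-edge} and $1\wedge z^a\le z$ give
$$
\prob(D(0,x)\le k)\le k^d|x|^{-d}\sum_{i<k}\E[\Phi_i(w_0)]\,\E[\Phi_{k-1-i}(w_0)]\le|x|^{-d}\e^{Ck^\vt}.\qedhere
$$
\end{proof}

\section{Distances -- sharp asymptotics}\label{sec-sharp}

We return to the edge probabilities \eqref{pxy} and prove the main result.

\begin{Theorem}[Sharp asymptotics for finite-variance degrees]\label{thm-main}
Let $d\ge1$, $\alpha\in(d,2d)$, $\E[W^{2d/\alpha}]<\infty$ and $\lambda>\lambda_c$. There is a convex increasing function $L\colon(0,\infty)\to(0,\infty)$ with $L(\beta t)=2L(t)$ such that, for every $\eta>0$,
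$$
\lim_{|x|\to\infty}\prob\Big(\Big|\frac{D(0,x)}{L(\log|x|)}-1\Big|\le\eta\ \Big|\ 0\conn x\Big)=1.
$$
\end{Theorem}

The function in the introduction is $\phi(r)=L(\log r)/(\log r)^\Delta$. We define
\begin{equation}\label{defL}
L(t)=\inf\Big\{b>0\colon\lim_{j\to\infty}\ \sup_{|x|\le\exp(t\beta^j)}\prob\big(0,x\in\Cinf,\ D(0,x)>b2^j\big)=0\Big\}.
\end{equation}
Clearly $L$ is non-decreasing and $L(\beta t)=2L(t)$. These doubly exponential scales come from \cite{B04,BL}. We will show that a short connection at one large scale, even one of small probability, forces correspondingly short connections with high probability at much larger scales.

Fix $w_*>0$ with $\prob(W\ge w_*)>0$, and call $x$ \emph{solid} if $W_x\ge w_*$. Write
$$
\rho_\lambda(k,r)=\min_{y\in\Lambda(r)}\prob(D(0,y)\le k\text{ in }G_\lambda),\qquad
M_k(r)=\sum_{u\in B_k(0)\cap\Lambda(r)}W_u.
$$
We use four elementary facts. In the first two, $\lambda'<\lambda$ and the weights are given.
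\begin{itemize}
\item[(F1)] Given $G_{\lambda'}$, the vacant edges are occupied in $G_\lambda$ independently, with the probabilities \eqref{pxy} for the parameter $\lambda-\lambda'$.
\item[(F2)] Given $G_\lambda$, the occupied edges belong to $G_{\lambda'}$ independently, each with probability at least $\lambda'/\lambda$. If $\lambda'\ge\lambda(1-\frac1{2k})$, a path of at most $k$ edges thus survives with probability at least $1/2$.
\item[(F3)] If $0\le X\le N$ and $\E[X]\ge pN$, then $\prob(X\ge pN/2)\ge p/2$.
\item[(F4)] If $R\subset\Z^d$ is a stationary random set and $n\ge1$, then $\prob(0\in R,\ |R\cap\Lambda(n)|<N)\le CNn^{-d}$. Indeed, a cube of diameter at most $n$ contains fewer than $N$ points $x\in R$ with $|R\cap\Lambda(x,n)|<N$.
\end{itemize}
By (F2), we can set aside a fraction of order $1/k$ of the edges at almost no cost. This is why no values of $\lambda$ need to be excluded.

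\subsection{From one vertex to a whole ball}

\begin{Lemma}[Joining two balls]\label{lem-join}
Assume that $\prob(M_i(r)\ge N_1)\ge p$ and $\prob(M_j(r)\ge N_2)\ge p$, and let $k=i+j+1$. Then, with $c=c(\alpha,\lambda)$,
$$
\rho_\lambda(k,r)\ge cp^2\Big(1\wedge\frac{N_1N_2}{kr^\alpha}\Big).
$$
\end{Lemma}

\begin{proof}
Let $\lambda'=\lambda(1-\frac1{2k})$ and $y\in\Lambda(r)$. Consider the sets $B_i(0)\cap\Lambda(r)$ and $B_j(y)\cap\Lambda(y,r)$ in $G_{\lambda'}$. By (F2), (F3) and Harris' inequality, their total weights are at least $N_1/4$ and $N_2/4$ with probability at least $(p/4)^2$. If they intersect, then $D(0,y)\le k$. Otherwise, by (F1), an edge of $G_\lambda$ joins them with conditional probability at least $1-\exp\{-\lambda N_1N_2/(32k(3r)^\alpha)\}$.
\end{proof}

\begin{Lemma}[Moving the endpoint]\label{lem-move}
If $x\ne0$ and $\prob(D(0,x)\le k)\ge\delta>0$, then there is an $r\ge|x|\vee2$ such that $\rho_\lambda(k,r)\ge c\delta^3k^{-4-\alpha}(\log r)^{-6}$.
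\end{Lemma}

\begin{proof}
By a union bound, there are integers $0\le i<k$ and $m\ge0$ for which the following event has probability at least $q=\delta/(2k(m+1)^2)$: some occupied path of at most $k$ edges from $0$ to $x$ has a longest edge in position $i+1$, with length in $[2^m,2^{m+1})$. Put $r=k2^{m+1}$ and $j=k-1-i$. Such a path lies in $\Lambda(r)\cap\Lambda(x,r)$, and in particular $r\ge|x|$. By Lemma \ref{lem-edge},
$$
q\le\E\big[1\wedge\lambda2^{-m\alpha}MM'\big],
$$
where $M$ and $M'$ are independent and distributed as $M_i(r)$ and $M_j(r)$. Choose $N_1$ with $\prob(M>N_1)\le q/4\le\prob(M\ge N_1)$, and choose $N_2$ in the same way for $M'$. Then $q\le q/2+\lambda2^{-m\alpha}N_1N_2$, so that $N_1N_2\ge cq(r/k)^\alpha$. Lemma \ref{lem-join} gives $\rho_\lambda(k,r)\ge cq^3k^{-1-\alpha}$.
\end{proof}

\subsection{From one scale to all larger scales}

Merging dense clusters through long edges is a classical idea; see \cite{NS,Be,B04}. In the version below we keep track only of expected densities, so that different regions need not be independent.

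\begin{Proposition}[A well-connected core]\label{prop-core}
Let $\eps\in(0,1)$ and $\xi=\eps(2d-\alpha)/12$. There is an $r_0$ such that the following holds for all $r\ge r_0$ and $k\ge1$. Assume that
\begin{equation}\label{seed}
\rho_{\lambda'}(k,r)\ge r^{-\xi},\qquad\text{where }\lambda'=\lambda-r^{-\xi}.
\end{equation}
Then there is a set $S$ of solid vertices, which is a translation-equivariant function of the variables $W_x$ and $U_{xy}$, such that $\prob(0\in S)\ge cr^{-\xi}$ and
\begin{equation}\label{core}
D(x,y)\le2^j(k+1)\qquad\text{for all }j\ge1\text{ and }x,y\in S\text{ with }|x-y|\le2r^{(1-\eps)\beta^j}.
\end{equation}
Moreover, $L((1-\eps)\log r)\le k+1$. The constants $r_0$ and $c$ depend on the weight distribution only through $w_*$ and a lower bound on $\prob(W\ge w_*)$.
\end{Proposition}

By (F2), for large $r$ the assumption \eqref{seed} follows from
\begin{equation}\label{seed2}
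k\le r^{\xi/2}\qquad\text{and}\qquad\rho_\lambda(k,r)\ge r^{-\xi/2}.
\end{equation}

\begin{proof}
Let $\beta_1=(1+\beta)/2$ and, for $j\ge0$,
$$
n_j=r^{(1-\eps)\beta^j+\eps\beta_1^j},\qquad
k_j=2^j(k+1)-1,\qquad
\eps_j=2^{-j}r^{-2\xi},\qquad
\lambda_j=\lambda-2^{-j}r^{-\xi}.
$$
Then $n_0=r$, $k_{j+1}=2k_j+1$ and $n_j^{2d}n_{j+1}^{-\alpha}=r^{6\xi\beta_1^j}$. Let $N_j(x)$ be the set of solid vertices in $\Lambda(x,n_j)$ within distance $k_j$ of $x$ in $G_{\lambda_j}$. Define
\begin{align*}
R_j&=\{x\text{ solid}\colon|N_j(x)|\ge\eps_jn_j^d\},\\
F_j&=\{x\in R_j\colon R_j\cap\Lambda(x,n_{j+1})\not\subset N_{j+1}(x)\},
\end{align*}
and $S=\bigcap_{j\ge0}(R_j\setminus F_j)$. Then \eqref{core} holds as soon as $r^\eps\ge2$.

Condition on the weights and $G_{\lambda_j}$, and let $x,y\in R_j$ with $|x-y|\le n_{j+1}$. We have $y\in N_{j+1}(x)$ if $N_j(x)$ and $N_j(y)$ intersect or are joined by an edge of $G_{\lambda_{j+1}}$. By (F1), this fails with probability at most
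$$
\exp\big\{-2^{-j-1}r^{-\xi}w_*^2\eps_j^2n_j^{2d}(3n_{j+1})^{-\alpha}\big\}\le\exp\big\{-c8^{-j}r^{\xi\beta_1^j}\big\}.
$$
There are at most $Cr^{d\beta^{j+1}}$ choices of $y$. Hence, for large $r$, we have $\prob(0\in F_j)\le\eps_{j+1}$ for all $j$.

A vertex of $R_j\setminus(F_j\cup R_{j+1})$ has fewer than $\eps_{j+1}n_{j+1}^d$ points of $R_j$ within Euclidean distance $n_{j+1}$. By (F4), the origin is such a vertex with probability at most $C\eps_{j+1}$. Further, by \eqref{seed} and Harris' inequality, $\E[|N_0(0)|\mathbf 1_{\{0\text{ solid}\}}]\ge cr^{-\xi}|\Lambda(r)|$. Using (F3) for the first bound and summing over $j$ for the second, we obtain
\begin{equation}\label{R0}
\prob(0\in R_0)\ge cr^{-\xi},\qquad\prob(0\in R_0\setminus S)\le Cr^{-2\xi}.
\end{equation}
This gives $\prob(0\in S)\ge cr^{-\xi}$ for large $r$.

By ergodicity $S$ is almost surely infinite, and by \eqref{core} it lies in one component, so $S\subset\Cinf$. Hence $Z_x=\inf_{z\in S}(D(x,z)+|x-z|)$ is finite for $x\in\Cinf$. The probability $\prob(x\in\Cinf,\ Z_x\ge j)$ does not depend on $x$ and tends to $0$ as $j\to\infty$. If $j$ is large, $|x|\le r^{(1-\eps)\beta^j}$ and $Z_0,Z_x<j$, then \eqref{core} gives $D(0,x)\le2^j(k+1)+2j$. By \eqref{defL}, $L((1-\eps)\log r)\le k+1$.
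\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Finiteness and positivity.} Fix $\eps$ and $\bar\lambda\in(\lambda_c,\lambda)$. Take $r\ge r_0$ so large that $\lambda-r^{-\xi}\ge\bar\lambda$ and $r^{-\xi}<\theta(\bar\lambda)^2$. By \eqref{theta2}, condition \eqref{seed} holds, with strict inequality, for large $k$. So $L$ is finite at one point, and hence everywhere. If $L$ vanished at one point it would vanish everywhere, contradicting Theorem \ref{thm-lower}.

\smallskip\noindent\emph{Convexity.} Let $t_1,t_2>0$ and $t=(t_1+t_2)/a$. We claim that the left limit of $L$ satisfies
\begin{equation}\label{mid}
L(t-)\le L(t_1)+L(t_2).
\end{equation}
By monotonicity we may assume that $t>t_1\vee t_2$. Take $b_i>L(t_i)$ and $j$ large, and put $r_i=\exp(t_i\beta^j)$, $k_i=\lfloor b_i2^j\rfloor$ and $r=\exp(t\beta^j)$. By \eqref{defL} and \eqref{theta2}, $\rho_\lambda(k_i,r_i)\ge\theta(\lambda)^2/2$. Counting solid vertices with Harris' inequality and (F3), we get $\prob(M_{k_i}(r)\ge cr_i^d)\ge c$.

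Since $(r_1r_2)^d=r^\alpha$, Lemma \ref{lem-join} gives $\rho_\lambda(k,r)\ge c/k$ for $k=k_1+k_2+1$. For any fixed $\eps$, \eqref{seed2} thus holds when $j$ is large, and
$$
2^jL((1-\eps)t)=L((1-\eps)\log r)\le(b_1+b_2)2^j+2.
$$
This proves \eqref{mid}. As $t=\beta(t_1+t_2)/2$, it follows that the monotone function $u\mapsto L(u-)$ is midpoint convex. It is therefore convex and continuous, and equal to $L$. Since $L>0$ and $L(0+)=0$, convexity also shows that $L$ is strictly increasing.

\smallskip\noindent\emph{Upper bound.} Write $\log|x|=t\beta^j$ with $t\in[1,\beta)$, so that $L(\log|x|)=2^jL(t)$. It suffices to consider sequences of $x$ along which $t\to t_*$. For $t'>t_*$ and $b>L(t')$, \eqref{defL} gives $\prob(0,x\in\Cinf,\ D(0,x)>b2^j)\to0$. By continuity, $b$ can be taken arbitrarily close to $L(t_*)$.

\smallskip\noindent\emph{Lower bound.} Let $k=\lfloor(1-\eta)L(\log|x|)\rfloor$, and suppose that $\prob(D(0,x)\le k)\ge\delta>0$ for arbitrarily large $|x|$. By continuity and $L(\beta t)=2L(t)$, we can fix $\eps$ such that $L((1-\eps)t)\ge(1-\eta/2)L(t)$ for all $t$. Since $k\le C(\log|x|)^\Delta$, the radius $r\ge|x|$ from Lemma \ref{lem-move} satisfies \eqref{seed2} when $|x|$ is large. Proposition \ref{prop-core} then gives
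$$
(1-\eta/2)L(\log|x|)\le L((1-\eps)\log r)\le(1-\eta)L(\log|x|)+1,
$$
which is false for large $|x|$.
\end{proof}

\section{Distances -- the boundary case $\gamma=2$}\label{sec-boundary}

We now show that the exponent changes when the variance diverges as it does for a pure power law with $\gamma=2$.

\begin{Theorem}[A smaller exponent at $\gamma=2$]\label{thm-boundary}
Assume that $\prob(W>w)\ge cw^{-2d/\alpha}$ for some $c>0$ and all large $w$, and that $\lambda>\lambda_c$. Then there is a $\Delta'<\Delta$ such that
$$
\lim_{|x|\to\infty}\prob\big(D(0,x)\le(\log|x|)^{\Delta'}\ \big|\ 0\conn x\big)=1.
$$
\end{Theorem}

Fix $\bar\lambda\in(\lambda_c,\lambda)$. Until the last step of the proof, all graphs have parameter $\bar\lambda$, and the results of Section \ref{sec-sharp} are applied with this parameter.

We first split the weights into independent layers. Let $T=2^{m_0\alpha/2}$, let $W'_x$ be distributed as $W\mathbf 1_{\{W\le T\}}$, and let $\chi_{x,m}$, $m\ge m_0$, be Bernoulli variables with mean $c_12^{-md}$, all independent. Put
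$$
W_x^{[\ell]}=W'_x+\sum_{m_0\le m\le\ell}\chi_{x,m}2^{m\alpha/2}.
$$
If $m$ is the largest index with $\chi_{x,m}=1$, then $W_x^{[\infty]}\le C2^{m\alpha/2}$. Hence $\prob(W_x^{[\infty]}>w)$ is at most $Cc_1w^{-2d/\alpha}$ for $w\ge T$, and at most $\prob(w<W\le T)+Cc_1T^{-2d/\alpha}$ for $w<T$. We can therefore fix $c_1>0$ such that, for all large $m_0$, there is a coupling with $W_x^{[\infty]}\le W_x$. The graphs $G^{[\ell]}$ with weights $W^{[\ell]}_x$ can then be realized as subgraphs of $G_{\bar\lambda}$.

We regard each summand of $W_x^{[\ell]}$ as a particle at $x$. When $\chi_{x,m}=1$, the particle of weight $2^{m\alpha/2}$ is called an \emph{$m$-hub}. Particles at different sites are joined independently according to \eqref{pxy}, and particles at the same site are always joined. Since the exponents in \eqref{pxy} add up, this produces $G^{[\ell]}$. An \emph{$m$-cube} is a dyadic cube of side $2^m$.

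\begin{Lemma}[A tree of hubs]\label{lem-tree}
There are an integer $g$ and a constant $c>0$, independent of $m_0$, such that the following event has probability at least $c$ whenever $m_-=m_+-2gn\ge m_0$. The $m_+$-cube containing $0$ contains an $m_+$-hub $z$, and $2^{n(gd+1)}$ of its $m_-$-cubes each contain an $m_-$-hub that is connected to $z$ by $2n$ edges between hubs with indices in $[m_-,m_+]$.
\end{Lemma}

\begin{proof}
An $m$-hub and an $m'$-hub within distance $\sqrt d\,2^{(m+m')/2}$ are joined with probability at least $c$. Let $Q$ be an $m$-cube with a chosen $m$-hub $z$. Call an $(m-2g)$-cube $Q'\subset Q$ a child of $Q$ if it contains an $(m-2g)$-hub that is connected to $z$ through one hub in $Q$ with index in $(m-2g,m)$. In each child we choose one such $(m-2g)$-hub.

Let $1\le l<g$. At least $\frac122^{(2g-l)d}$ cubes $Q'$ lie in the $(m-l)$-cube of $z$ but not in its $(m-l-1)$-cube. Such a cube contains an $(m-2g)$-hub with probability at least $c$. Independently, the $(m-l-g)$-cube containing $Q'$ contains an $(m-2l)$-hub with probability at least $c2^{(l-g)d}$. This hub is joined to both other hubs with probability at least $c$. Summing over $l$, the mean number of children is at least $c(g-1)2^{gd}$, with $c$ independent of $g$. We choose $g$ so that this is at least $2\nu$, where $\nu=2^{gd+1}$.

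The initial hub exists with probability at least $c$. Let $Z_i$ be the size of generation $i$. Given the earlier generations, the offspring numbers are independent, since they involve unexamined layers in disjoint cubes. They are bounded by $N=2^{2gd}$. By (F3) and Chebyshev's inequality, $Z_{i+1}\ge\nu Z_i$ has conditional probability at least $(\nu/N)\vee(1-N^2/Z_i)$. Thus $Z_n\ge\nu^n$ with probability at least $c\prod_{i\ge0}\big((\nu/N)\vee(1-N^2\nu^{-i})\big)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-boundary}]
Choose $0<\delta<\frac12\wedge(\beta-1)$, and then $\eps>0$ and $q$, such that
\begin{equation}\label{gain}
\frac{(1+\delta)^\Delta+(1-\delta)^\Delta}{2(1-\eps)^\Delta(1+\delta/(gd))^\Delta}<q<1.
\end{equation}
This is possible because the numerator is $2+O(\delta^2)$. Let $\xi$ be as in Proposition \ref{prop-core}, and let $\eta=\xi/40$. Call $(k,u)$ \emph{$\ell$-good} if
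$$
\prob\big(M_k(\e^u)\ge\e^{(d-\eta)u}\text{ in }G^{[\ell]}\big)\ge\e^{-\eta u}.
$$
Suppose that \eqref{seed} holds in $G^{[\ell]}$ with $r$ large. By (F4), the core satisfies $\prob(0\in S,\ |S\cap\Lambda(n)|\ge r^{-2\xi}n^d)\ge r^{-2\xi}$ for all $n\ge1$. Hence, by \eqref{core},
\begin{equation}\label{good}
(2^j(k+1),u)\text{ is $\ell$-good whenever }120\log r\le u\le(1-\eps)\beta^j\log r.
\end{equation}

\smallskip\noindent\emph{Step 1: the induction hypothesis.}
As in the proof of Theorem \ref{thm-main}, \eqref{seed} holds with strict inequality for some large $r$ and $k$. It remains true for the weights $W'_x$ when $m_0$ is large. Fix such an $m_0$, and call the resulting core $S^*$. We will show that there are constants $A$, $K$ and $t_0$ such that, with $t_i=K^it_0$,
\begin{equation}\label{Hi}
(q^iAu^\Delta,u)\text{ is $t_i$-good for all }u\ge t_i\text{ and }i\ge0.
\end{equation}
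By \eqref{good}, we can fix $A$ such that this holds for $i=0$ and all large $t_0$. Below, $K$ is taken large, with $qK^{\Delta-1}\ge1$, and then $t_0$ is taken large. No constant depends on $i$.

\smallskip\noindent\emph{Step 2: gaining a factor $q$.}
Assume \eqref{Hi} for $i$, and let $t\in[2t_i,2\beta t_i]$. Put $t_\pm=(1\pm\delta)t\ge t_i$ and $k_\pm=\lfloor q^iAt_\pm^\Delta\rfloor$. Choose integers $m_\pm=\beta t_\pm/\log2+O(1)$ with $m_+-m_-=2gn$ for an integer $n\ge1$. Since $m_->t_i$, the tree in Lemma \ref{lem-tree} is independent of $G^{[t_i]}$. Condition on a successful tree, and let $\mathcal Q$ be the union of $2^{n(gd+1)}$ of its final cubes. With
$$
r=\exp\{\beta^2t(1+\delta/(gd))\},
$$
we have $\mathcal Q\subset\Lambda(r)$ and $|\mathcal Q|=2^{n+d(m_++m_-)/2}\ge cr^{\alpha/2}$.

Let $y\in\mathcal Q$. By \eqref{Hi} and Harris' inequality, the following holds in $G^{[t_i]}$ with probability at least $c\e^{-2\eta t}$: the vertex $y$ is solid, and the sets $B_{k_+}(0)\cap\Lambda(\e^{t_+})$ and $B_{k_-}(y)\cap\Lambda(y,\e^{t_-})$ have total weights at least $\e^{(d-\eta)t_+}$ and $\e^{(d-\eta)t_-}$. These sets lie within distance $C2^{m_\pm}$ of the root hub and of the chosen hub in the cube of $y$, respectively. Since $2^{m_\pm\alpha/2}$ is of order $\e^{dt_\pm}$, they are joined to these hubs with conditional probabilities at least $c\e^{-\eta t_\pm}$, independently.

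So, with probability at least $c\e^{-4\eta t}$, the vertex $y$ is solid and within distance $k'=k_++k_-+2n+2$ of $0$ in $G^{[m_+]}$. By (F3) and Lemma \ref{lem-tree}, in this graph
$$
\prob\big(M_{k'}(r)\ge c\e^{-4\eta t}r^{\alpha/2}\big)\ge c\e^{-4\eta t}.
$$
With $k=2k'+1\le Ct^\Delta$, Lemma \ref{lem-join} gives $\rho_{\bar\lambda}(k,r)\ge c\e^{-16\eta t}/k$. Thus \eqref{seed2} holds in $G^{[m_+]}$. Moreover, $n=O(t)$, while $q^it^{\Delta-1}\ge t_0^{\Delta-1}$ is large. By \eqref{gain} and $\beta^{2\Delta}=4$,
\begin{equation}\label{newk}
k+1\le q^{i+1}A\big((1-\eps)\log r\big)^\Delta.
\end{equation}
By \eqref{good}, $(q^{i+1}Au^\Delta,u)$ is therefore $m_+$-good for $u=(1-\eps)\beta^j\log r$, whenever $(1-\eps)\beta^j\ge120$. If $K$ is large, then $m_+\le t_{i+1}$, and these values of $u$ cover $[t_{i+1},\infty)$ as $t$ and $j$ vary. This proves \eqref{Hi} for $i+1$.

\smallskip\noindent\emph{Step 3: connecting $0$ to $x$.}
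Take $t=2t_i$ in Step 2. Then $\log r$ is of order $K^i$, and by \eqref{newk} there is a $\Delta''<\Delta$ such that $k\le(\log r)^{\Delta''}$ for large $i$. Given $x$, choose $i$ so that $\log r$ is of order $(\log|x|)^\zeta$, where $\zeta=1/(\Delta(\Delta+2))$. Let $S\subset R_0$ be the sets in the proof of Proposition \ref{prop-core}, for this $k$ and $r$ and the graph $G^{[m_+]}$. Put $N_0=\exp\{(\log r)^{\Delta+2}\}$ and $N=N_0^2$.

The weights in $G^{[m_+]}$ are at most $r^C$. Counting paths up to their first edge longer than $N_0/k$ shows that, in this graph,
$$
\prob(B_k(0)\not\subset\Lambda(N_0))\le kr^{Ck}(N_0/k)^{d-\alpha}\le r^{-2\xi}.
$$
Hence the event that $y\in R_0$ is witnessed by paths inside $\Lambda(y,N_0)$ has probability at least $cr^{-\xi}$. These events are independent for vertices more than $2N_0$ apart. By Chebyshev's inequality, $|R_0\cap\Lambda(N)|\ge cr^{-\xi}N^d$ with high probability as $|x|\to\infty$. By \eqref{R0} and Markov's inequality, the same holds for $S$, with a smaller $c$.

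By the ergodic theorem, $|S^*\cap\Lambda(N)|\ge cN^d$ with high probability. We now obtain $G_\lambda$ by adding to $G_{\bar\lambda}$ a graph with parameter $\lambda-\bar\lambda$, independent of everything above given the weights $W_x$. Since $r^{-\xi}N^{2d-\alpha}\to\infty$, the sets $S\cap\Lambda(N)$ and $S^*\cap\Lambda(N)$ intersect or are joined by an edge with high probability.

As $S^*\subset\Cinf$ does not depend on $x$, on $\{0\in\Cinf\}$ the origin is with high probability within distance $\log|x|$ of $S^*\cap\Lambda(N)$. By \eqref{core}, any two points of this set are within distance $C(\log N)^\Delta\le C\log|x|$. So $0$ is within distance $C\log|x|$ of $S\cap\Lambda(N)$, and the same argument applies at $x$. Since $N=o(|x|)$, \eqref{core} for $S$ now shows that, with high probability on $\{0,x\in\Cinf\}$,
$$
D(0,x)\le C\log|x|+Ck\Big(\frac{\log|x|}{\log r}\Big)^\Delta\le C\log|x|+C(\log|x|)^{\Delta-\zeta(\Delta-\Delta'')}.
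$$
Both exponents are smaller than $\Delta$.
\end{proof}

\section{Further work}\label{sec-further}

We have found the asymptotics of the graph distance for all $\alpha\in(d,2d)$, all supercritical $\lambda$ and all weights that give finite-variance degrees. We close with three questions that our results do not answer.

\medskip\noindent\textbf{The function $\phi$.} Our proof gives no formula for $\phi$. In the setting of \cite{BKr}, it is non-constant for large $\lambda$, and it is conjectured there to be non-constant for all $\lambda$. The same question arises for random weights.

\medskip\noindent\textbf{The boundary $\gamma=2$.} We do not claim that \eqref{finvar} is necessary. Tails such as $w^{-2d/\alpha}/\log w$ are covered by neither Theorem \ref{thm-main} nor Theorem \ref{thm-boundary}. For a pure power law, it remains to find the exponent and to decide whether it depends on $\lambda$.

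\medskip\noindent\textbf{The boundary $\alpha=2d$.} The question in \cite{DHH} also includes $\alpha=2d$, and there the answer is negative. Indeed, \eqref{dom} increases when $a$ is lowered and the $w_x$ are kept fixed. So for $\alpha\ge2d$ and under \eqref{finvar}, Theorem \ref{thm-lower} holds with every $\vt>0$, and $D(0,x)$ exceeds every power of $\log|x|$ with high probability. We do not determine the order of growth at $\alpha=2d$.

\end{document}
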